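\documentclass[11pt,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,float,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\e}{e}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\pimirror}{\overleftarrow{\pi}\!}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}{Notation}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\numberwithin{table}{section}

\begin{document}

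\title{A short proof that many primes have an almost prime reverse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a base $b\ge 2$ and write $R_\lambda(n)$ for the integer whose digits are the $\lambda$ digits of $n$ read backwards. Dartyge, Rivat and Swaenepoel proved a Bombieri--Vinogradov theorem for the numbers $R_\lambda(p)$. They deduced that $R_\lambda(p)$ has a bounded number of prime factors for $\gg b^\lambda\lambda^{-2}$ primes $p$ with $\lambda$ digits. We give a much shorter proof of both results. It rests on one fourth moment, whose mean value can be computed exactly, and on the large sieve. The resulting bound for the number of prime factors is smaller in every base, and is $O(\log b)$ instead of $O(b^2)$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Notation}

The base $b\ge2$ is fixed, $\lambda$ is a positive integer, and
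\[
  x=b^\lambda .
\]
Constants implied by $O$, $\ll$ and $\gg$ may depend on $b$ and on nothing else. We reserve $p$ for primes. The functions $\mu$, $\Lambda$, $\tau$, $\omega$, $\Omega$ have their usual meaning; in particular $\Omega(n)$ counts prime factors with multiplicity. We put $\e(\vartheta)=\exp(2\pi i\vartheta)$, and $\norm{\vartheta}$ is the distance from $\vartheta$ to $\Z$. The indicator of a condition is written $\one$. As an argument of a function, $n\bmod Q$ is the least non-negative residue. If $\phi:\Z\to\C$ has period $P$, then
\[
  \widehat\phi(h)=\frac1P\sum_{u\bmod P}\phi(u)\e(-hu/P).
\]

\section{Introduction}

Several classical problems ask whether a companion of a prime $p$, such as $p+2$ or $N-p$, can be prime too. Since R\'enyi \cite{renyi}, the standard substitute has been to allow the companion a bounded number of prime factors. A sieve gives such a result once the companions are known to be equidistributed in arithmetic progressions, on average over moduli up to a fixed power of their size.

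Here the companion is defined by the digits of $p$. Much has been learned about the digits of primes, through the work of Mauduit and Rivat \cite{MR10,MR15} on digital functions, of Bourgain \cite{bourgain} and Swaenepoel \cite{swaenepoel} on prescribed digits, and of Maynard \cite{maynard} on missing digits.

\begin{definition}
Let $n=\sum_{j\ge0}\varepsilon_j(n)b^j$ be the expansion of an integer $n\ge 0$ in base $b$. For $k\ge0$ put
\[
  R_k(n)=\sum_{0\le j<k}\varepsilon_j(n)\,b^{k-1-j}.
\]
When $n$ has exactly $\lambda$ digits, $R_\lambda(n)$ is its reverse.
\end{definition}

Almost primes equal to their reverse were found by Col \cite{col} and by Tuxanidy and Panario \cite{TP}. In base $2$, Dartyge, Martin, Rivat, Shparlinski and Swaenepoel \cite{DMRSS} found almost primes with an almost prime reverse. Asymptotic formulas for reversed primes in a single progression, of modulus up to $\exp(c\sqrt\lambda)$, are due to Bhowmik and Suzuki \cite{BS1,BS2} and to Dartyge, Rivat and Swaenepoel \cite{DRS}, and were refined by Harm and Johnston \cite{HJ}. That range is too short for the sieve. The main achievement of \cite{DRS} is to reach moduli up to a power of $x$ on average, and hence to obtain primes with an almost prime reverse. As far as we know, theirs has been the only proof.

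We give a short proof of their theorem, with better constants. Put
\begin{equation}\label{eq:constants}
  \rho_b=\frac{2b^2+1}{3b^2}\in\left(\frac23,\frac34\right],\qquad
  \xi_b=\frac{\log(1/\rho_b)}{36\log b},\qquad
  \Omega_b=\floor{\frac{2}{\xi_b}}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $b\ge2$. If $\lambda$ is large enough in terms of $b$, then
\[
  \abs{\{b^{\lambda-1}\le p<b^\lambda:\ \Omega(R_\lambda(p))\le\Omega_b\}}
  \gg\frac{b^\lambda}{\lambda^2}.
\]
Moreover $\Omega_b\le251\log b$.
\end{theorem}

Theorem 1.1 of \cite{DRS} is this lower bound with $\Omega_b$ replaced by an explicit number $\Omega_b^*\le(538.1\ldots)\,b^2+O(b)$. Table~\ref{table} compares the two for small bases, and Section~\ref{sec:xi} shows that $\Omega_b<\Omega_b^*$ for every $b$.

\begin{table}[H]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}
\hline
$b$ & 2&3&4&5&6&7&8&9&10\\ \hline
$\Omega_b$ & 173&225&266&300&329&354&376&396&413\\ \hline
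$\Omega_b^*$ & 228&333&443&487&669&759&984&1137&1378\\ \hline
\end{tabular}
\medskip
\caption{The number of prime factors here and in \cite{DRS}}
\label{table}
\end{table}

\begin{notation}
Let $\pi_\lambda(t)$ count the primes $p$ with $b^{\lambda-1}\le p<t$, and let $\pimirror_\lambda(t,a,d)$ count those among them with $R_\lambda(p)\equiv a\bmod d$.
\end{notation}

The input for the sieve is the following Bombieri--Vinogradov theorem. It is \cite[Theorem 1.3]{DRS} with an exponent more than twice as large.

\begin{theorem}\label{thm:BV}
Let $b\ge2$ and $0<\xi<\xi_b$. There is $c=c(b,\xi)>0$ such that, for $\lambda$ large enough in terms of $b$ and $\xi$,
\[
  \sum_{\substack{d\le b^{\xi\lambda}\\ \gcd(d,b(b^2-1))=1}}
  \ \sup_{b^{\lambda-1}\le t\le b^\lambda}\ \max_{a\bmod d}
  \abs{\pimirror_\lambda(t,a,d)-\frac{\pi_\lambda(t)}d}
  \ll b^{\lambda-c\sqrt\lambda}.
\]
\end{theorem}

This in turn comes from an estimate for the exponential sums
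\[
  S(\alpha)=\sup_{x/b\le t\le x}\Bigl|\sum_{x/b\le p<t}\e(\alpha R_\lambda(p))\Bigr|.
\]
Let $\A_D$ be the set of reduced fractions $h/d\in(0,1)$ with $d\le D$ and $\gcd(d,b(b^2-1))=1$.

\begin{theorem}\label{thm:expo}
Let $b\ge2$, $0<\xi<\xi_b$ and $D=x^\xi$. There is $c=c(b,\xi)>0$ such that, for $\lambda$ large enough in terms of $b$ and $\xi$,
\[
  \sum_{h/d\in\A_D}\frac{S(h/d)}{d}\ll b^{\lambda-c\sqrt\lambda}.
\]
\end{theorem}

No result of \cite{DRS} is used in the proofs. We quote only the linear sieve, the large sieve inequality and classical estimates for the number of primes.

\section{Description of the proof}

The outer frame is the usual one, and is shared with \cite{DRS}: a sieve, additive characters, and Vaughan's identity. In \cite{DRS} the average over $h/d$ is then carried through the Type I and Type II sums, which causes much of the difficulty. We avoid this by means of three observations.

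First, $R_\lambda$ permutes $\{0,\dots,x-1\}$. The large sieve therefore applies directly to the sums over primes, and gives $\sum_{\alpha\in\A_D}S(\alpha)^2\ll\lambda^2x^2$. This does not prove Theorem~\ref{thm:expo}, but it lets us discard any set of fractions of density $\exp(-c\sqrt\lambda)$. For the remaining fractions a pointwise bound is enough.

Second, a strong pointwise bound follows from one quantity $V_k(\alpha)$, the fourth moment of the Fourier transform of $\e(\alpha R_k(\cdot))$. With $k$ close to $\lambda/6$, we show that $S(\alpha)/x$ is essentially at most $\max_jV_k(\alpha b^j)^{1/6}$. For the Type II sums we isolate a window of digits by varying one factor in a short interval and the other in a class modulo a power of $b$. This idea belongs to Mauduit and Rivat \cite{MR09,MR10,MR15}. In our arrangement the window is isolated exactly, with no lemma on carry propagation, and the rest is Parseval's identity.

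Third, $V_k$ is submultiplicative in the digits and its mean value is at most $3\rho_b^k$. The reason is that $n_1+n_2=n_3+n_4$ survives reversal only if it holds digit by digit. Markov's inequality, applied to blocks of about $\sqrt\lambda$ digits, then shows that $V_k$ is exponentially small outside a set that we can discard.

As a result we need no $L^1$ or $L^\kappa$ estimates for products of Dirichlet kernels, no analysis of critical frequencies, no weighted sieve and no numerical optimization.

Some further precedents should be mentioned. The closest earlier pointwise bound is \cite[Theorem 3]{BS2}, where the exponent saved is $O(b^{-3})$. The quantity $V_k$ is a variant of the fourth power of the Gowers $U^2$ norm, and digital sums are reduced to Gowers norms by Spiegelhofer \cite{spiegelhofer} and by M\"ullner and Shubin \cite{MS}. Maynard \cite{maynard} uses a moment estimate to separate generic from exceptional frequencies. Splitting into blocks, together with the invariance of $\A_D$ under multiplication by $b$ modulo $1$, is already used in \cite{DRS}.

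\section{Sieve approach}

\begin{lemma}[Linear sieve]\label{lem:sieve}
Let $s>2$ and let $\Pi(z)$ be the product of the primes $p<z$ that do not divide $b(b^2-1)$. There are $c_1,c_2,z_0>0$, depending only on $b$ and $s$, such that for $z\ge z_0$ and every finite set $\mathcal R$ of positive integers,
\[
  \frac{c_1|\mathcal R|}{\log z}-E
  \le\abs{\{n\in\mathcal R:\ \gcd(n,\Pi(z))=1\}}
  \le\frac{c_2|\mathcal R|}{\log z}+E,
\]
where
\[
  E=\sum_{d\le z^s,\ d\mid\Pi(z)}
  \abs{\,\abs{\{n\in\mathcal R:\ d\mid n\}}-\frac{|\mathcal R|}{d}}.
\]
\end{lemma}

\begin{proof}
Combine Mertens' formula with the linear sieve (\cite{iwaniec} or \cite[Chapter 12]{FI}), whose lower bound function is positive for $s>2$.
\end{proof}

We shall sift the set
\begin{equation}\label{eq:R}
  \mathcal R=\{R_\lambda(p):\ x/b\le p<2x/b\}.
\end{equation}
These primes have leading digit $1$, so $R_\lambda(p)\equiv1\bmod b$. Also $R_\lambda(p)\equiv b^{\lambda-1}p\bmod(b^2-1)$, because $b$ is its own inverse modulo $b^2-1$. Hence for $\lambda\ge3$ all elements of $\mathcal R$ are coprime to $b(b^2-1)$.

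\section{Combinatorial identity}

For an arithmetic function $f$ write $f_t(n)=f(n)\one_{x/b\le n<t}$.

\begin{lemma}\label{lem:vaughan}
Let $U$ be a power of $b$ with $U^3<x/b$. Suppose that the following hold for all $t\in[x/b,x]$.
\begin{itemize}
\item (Type I) We have $\sum_{m\le U}\abs{\sum_nf_t(mn)}\le W$.
\item (Type II) If $M,N$ are powers of $b$ with $bU\le M\le N$ and $MN\le bx$, and if $|y_m|,|z_n|\le1$, then $\abs{\sum_{m<M}\sum_{n<N}y_mz_nf_t(mn)}\le W$.
\end{itemize}
Then $\sum_n\Lambda(n)f_t(n)\ll\lambda^2W$ for all $t\in[x/b,x]$.
\end{lemma}

\begin{proof}
Write $\mu=\mu_1+\mu_2$ and $\Lambda=\Lambda_1+\Lambda_2$, where the index $1$ denotes restriction to $[1,U]$. On the support of $f_t$ we have Vaughan's identity
\[
  \Lambda=\Lambda_2=\mu*1*\Lambda_2
  =\mu_1*\log-(\mu_1*\Lambda_1)*1+\mu_2*(\Lambda_2*1).
\]
The first term contributes $O(\lambda W)$, since
\[
  \sum_n(\log n)f_t(mn)=\log\frac tm\,\sum_nf_t(mn)-\int_{x/b}^t\sum_nf_y(mn)\,\frac{dy}y .
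\]
Both $|\mu_1*\Lambda_1|$ and $\Lambda_2*1$ are bounded by $\log$, and the former is supported on $m\le U^2$. So the part $m\le U$ of the second term also contributes $O(\lambda W)$. In everything that remains, both variables exceed $U$, because $mn\ge x/b>U^3$. Split this into $O(\lambda)$ ranges $M/b\le m<M$, $N/b\le n<N$ with $MN\le bx$. After exchanging $m$ and $n$ if necessary, each range gives $O(\lambda)$ times a Type II sum.
\end{proof}

\section{Miscellaneous lemmas}

\begin{lemma}[Large sieve]\label{lem:LS}
For $D\ge1$ and complex numbers $c_0,\dots,c_{N-1}$,
\[
  \sum_{d\le D}\ \sum_{\substack{0\le h<d\\ \gcd(h,d)=1}}
  \Bigl|\sum_{0\le n<N}c_n\e(hn/d)\Bigr|^2\le(N+D^2)\sum_{0\le n<N}|c_n|^2 .
\]
\end{lemma}

\begin{proof}
Apply \cite[Theorem 3]{montgomery} to the Farey fractions of order $D$.
\end{proof}

\begin{lemma}\label{lem:meansquare}
If $1\le D\le\sqrt x$, then $\sum_{\alpha\in\A_D}S(\alpha)^2\ll\lambda^2x^2$.
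\end{lemma}

\begin{proof}
We remove the supremum by the Rademacher--Menshov argument. Let $I$ run over the intervals $[ib^j,(i+1)b^j)\subseteq[0,x)$ with integers $i,j\ge0$. Their total length is $(\lambda+1)x$. Let $S_I(\alpha)$ be the sum of $\e(\alpha R_\lambda(p))$ over the primes $p\ge x/b$ in $I$. Since $R_\lambda$ permutes $\{0,\dots,x-1\}$, Lemma~\ref{lem:LS} gives $\sum_{\alpha\in\A_D}|S_I(\alpha)|^2\le2x|I|$. For an integer $t\le x$, the interval $[0,t)$ is a disjoint union of at most $b\lambda$ intervals $I$. Hence $S(\alpha)^2\le b\lambda\sum_I|S_I(\alpha)|^2$, and we sum over $\alpha$.
\end{proof}

The next two lemmas are all the harmonic analysis needed for the Type II sums.

\begin{lemma}\label{lem:lines}
Let $\phi_0,\dots,\phi_{K-1}:\Z\to\C$ have period $P$ and modulus at most $1$. Then
\[
  \frac1{P^2}\sum_{u,w\bmod P}\Bigl|\frac1K\sum_{s=0}^{K-1}\phi_s(u+sw)\Bigr|^2
  \le\frac1K+\sum_{h\bmod P}\frac{\gcd(h,P)}{P}\cdot\frac1K\sum_{s=0}^{K-1}|\widehat\phi_s(h)|^2 .
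\]
\end{lemma}

\begin{proof}
By orthogonality, the left side equals
\[
  \frac1{K^2}\sum_{h\bmod P}\ \sum_{\substack{s,s'\\ P\mid h(s-s')}}
  \widehat\phi_s(h)\overline{\widehat\phi_{s'}(h)}
  \le\frac1{K^2}\sum_{h\bmod P}\ \sum_{\substack{s,s'\\ P\mid h(s-s')}}|\widehat\phi_s(h)|^2 .
\]
Given $h$ and $s$, there are at most $1+K\gcd(h,P)/P$ values of $s'$. Finally $\sum_h|\widehat\phi_s(h)|^2\le1$ by Parseval's identity.
\end{proof}

\begin{lemma}\label{lem:derivative}
Let $G:\Z\to\C$ have period $P$, and put $\Delta_v(u)=G(u+v)\overline{G(u)}$. Then for every $h\in\Z$,
\[
  \frac1P\sum_{v\bmod P}|\widehat\Delta_v(h)|^2\le\sum_{j\bmod P}|\widehat G(j)|^4 .
\]
\end{lemma}

\begin{proof}
We have $\widehat\Delta_v(h)=\sum_j\widehat G(j)\overline{\widehat G(j-h)}\e(jv/P)$. So the left side equals $\sum_j|\widehat G(j)|^2|\widehat G(j-h)|^2$, and we apply the Cauchy--Schwarz inequality.
\end{proof}

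\section{Fourier transform}

For $k\ge0$ and real $\alpha,\vartheta$ let
\begin{align*}
  \F_k(\alpha,\vartheta)&=b^{-k}\sum_{0\le n<b^k}\e(\alpha R_k(n)-\vartheta n),\\
  V_k(\alpha)&=\sup_{\vartheta\in\R}\sum_{0\le h<b^k}\abs{\F_k(\alpha,\vartheta+hb^{-k})}^4 .
\end{align*}
Parseval's identity reads $\sum_h|\F_k(\alpha,\vartheta+hb^{-k})|^2=1$, so
\begin{equation}\label{eq:sup}
  \sup_\vartheta|\F_k(\alpha,\vartheta)|^4\le V_k(\alpha)\le\sup_\vartheta|\F_k(\alpha,\vartheta)|^2\le1 .
\end{equation}

\subsection{Product formula}
For $0\le u<b^\ell$ and $v\ge0$ the definition gives
\begin{equation}\label{eq:split}
  R_{k+\ell}(u+b^\ell v)=b^kR_\ell(u)+R_k(v).
\end{equation}

\begin{lemma}\label{lem:product}
For $k,\ell\ge0$ we have $V_{k+\ell}(\alpha)\le V_k(\alpha)V_\ell(\alpha b^k)$. In particular, for $\ell\ge1$,
\begin{equation}\label{eq:blocks}
  V_k(\alpha)\le\prod_{0\le i<\floor{k/\ell}}V_\ell(\alpha b^{i\ell}).
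\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:split}, $\F_{k+\ell}(\alpha,\vartheta)=\F_\ell(\alpha b^k,\vartheta)\,\F_k(\alpha,\vartheta b^\ell)$. Replace $\vartheta$ by $\vartheta+h_1b^{-k-\ell}+h_2b^{-\ell}$, where $0\le h_1<b^k$ and $0\le h_2<b^\ell$. The second factor does not depend on $h_2$. Summing fourth powers over $h_2$ and then over $h_1$ gives the first claim. The second follows by iteration and \eqref{eq:sup}.
\end{proof}

\subsection{Uniform bounds}
For small denominators we compare two adjacent digits, as in \cite{MR09,DMRSS,DRS}. A crude form of that argument is enough.

\begin{lemma}\label{lem:small}
There is $c_0=c_0(b)>0$ such that $V_{\ell+1}(h/d)\le b^{-c_0}$ whenever $\ell\ge1$, $1\le d\le2b^\ell$ and $d\nmid(b^2-1)h$.
\end{lemma}

\begin{proof}
Put $\beta=\norm{(b^2-1)h/d}\ge1/(2b^\ell)$, and let $i\ge0$ be least with $b^i\beta\ge1/(2b)$. Then $i\le\ell-1$ and $b^i\beta\le1/2$. So $\alpha=b^ih/d$ satisfies $\norm{(b^2-1)\alpha}\ge1/(2b)$.

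The terms $n=0,1,b$ of $\F_2(\alpha,\vartheta)$ have phases $0$, $\alpha b-\vartheta$ and $\alpha-\vartheta b$. Since
\[
  b(\alpha b-\vartheta)-(\alpha-\vartheta b)=(b^2-1)\alpha,
\]
one of the last two is at distance at least $1/(2b(b+1))$ from $\Z$. Pairing that term with the term $n=0$, we get
\[
  |\F_2(\alpha,\vartheta)|\le b^{-2}\Bigl(b^2-2+2\cos\frac{\pi}{2b(b+1)}\Bigr)=:b^{-c_0}<1
\]
for all $\vartheta$. By Lemma~\ref{lem:product} and \eqref{eq:sup}, $V_{\ell+1}(h/d)\le V_2(\alpha)\le b^{-c_0}$.
\end{proof}

\subsection{Mean values}

\begin{lemma}\label{lem:energy}
For $\ell\ge 1$, the system
\[
  n_1+n_2=n_3+n_4,\qquad R_\ell(n_1)+R_\ell(n_2)=R_\ell(n_3)+R_\ell(n_4)
\]
has exactly $(b^3\rho_b)^\ell$ solutions in integers $0\le n_i<b^\ell$.
\end{lemma}

\begin{proof}
Let
\[
  C(X)=\sum_{0\le j<\ell}\bigl(\varepsilon_j(n_1)+\varepsilon_j(n_2)-\varepsilon_j(n_3)-\varepsilon_j(n_4)\bigr)X^j .
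\]
Its coefficients have modulus at most $2b-2$, and the system says that $C(b)=C(1/b)=0$. By Gauss's lemma a solution thus gives
\[
  C(X)=\bigl(bX^2-(b^2+1)X+b\bigr)\sum_{j\ge0}q_jX^j,\qquad q_j\in\Z .
\]
Suppose $C\ne0$. Let $q=\max|q_j|\ge1$, let $j$ be least with $|q_j|=q$, and put $q_{-1}=0$. The coefficient of $X^{j+1}$ in $C$ has modulus
\[
  |bq_{j-1}-(b^2+1)q_j+bq_{j+1}|\ge(b^2+1)q-b(q-1)-bq=(b-1)^2q+b .
\]
This exceeds $2b-2$, a contradiction. So the system is equivalent to $C=0$, which is a separate condition at each position. At one position the number of admissible quadruples of digits is $b^2+2\sum_{i=1}^{b-1}i^2=(2b^3+b)/3=b^3\rho_b$.
\end{proof}

\begin{lemma}\label{lem:mean}
If $\ell\ge1$ and $d\ge2b^\ell$, then $\displaystyle\frac1d\sum_{h\bmod d}V_\ell(h/d)\le3\rho_b^\ell$.
\end{lemma}

\begin{proof}
Expand $\sum_{0\le j<b^\ell}|\F_\ell(\alpha,\vartheta+jb^{-\ell})|^4$. Only quadruples with $b^\ell\mid n_1+n_2-n_3-n_4$ survive. We therefore obtain a trigonometric polynomial in $\vartheta$ with frequencies $0$ and $\pm b^\ell$. It is non-negative, so each coefficient is bounded in modulus by the constant term. Thus
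\[
  V_\ell(\alpha)\le\frac{3}{b^{3\ell}}\sum_{n_1+n_2=n_3+n_4}
  \e\bigl(\alpha(R_\ell(n_1)+R_\ell(n_2)-R_\ell(n_3)-R_\ell(n_4))\bigr).
\]
The integer multiplying $\alpha$ has modulus less than $2b^\ell\le d$. Averaging over $\alpha=h/d$ detects its vanishing, and Lemma~\ref{lem:energy} applies.
\end{proof}

\section{Type II sums}\label{sec:II}

From now on $\lambda$ is large, and
\[
  k=\floor{\lambda/6}-1,\qquad H=b^k,\qquad\text{so that}\quad x\ll H^6<x/b .
\]
In this section and the next, $\alpha$ and $\eta$ are real numbers such that
\begin{equation}\label{eq:eta}
  H^{-3/4}\le\eta\le1\qquad\text{and}\qquad V_k(\alpha b^j)\le\eta\quad(0\le j\le\lambda-k).
\end{equation}
We check the hypotheses of Lemma~\ref{lem:vaughan} for $U=H^2$ and
\[
  f(n)=\e(\alpha R_\lambda(n))\one_{\gcd(n,b)=1}.
\]

In both types of sum we have $m\le\sqrt{bx}\le H^4$. Rounding $t$ down to a multiple of $H^5$ keeps it in $[x/b,x]$, and changes either sum by at most $\sum_{m\le H^4}2H^5/m\ll\lambda H^5\le\lambda x\eta$. This is acceptable in Lemmas \ref{lem:II} and \ref{lem:I}, so in their proofs we assume $H^5\mid t$.

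Then, for every power $Q$ of $b$ with $b\le Q\le H^4$, two applications of \eqref{eq:split} give
\begin{equation}\label{eq:factor}
  f_t(u+Qv+QHw)=A(u)\,\e(\beta R_k(v))\,B(w)
\end{equation}
for $0\le u<Q$, $0\le v<H$ and $w\ge0$. Here $\beta=\alpha x/(QH)$, so that $V_k(\beta)\le\eta$, and $|A|,|B|\le1$. The coprimality condition is part of $A$, and the cutoff $x/b\le QHw<t$ is part of $B$.

\begin{lemma}\label{lem:II}
Assume \eqref{eq:eta}. Let $M,N$ be powers of $b$ with $bH^2\le M\le N$ and $MN\le bx$. For $t\in[x/b,x]$ and $|y_m|,|z_n|\le1$,
\[
  S_{II}:=\sum_{m<M}\sum_{n<N}y_mz_nf_t(mn)\ll\lambda^{\omega(b)}x\eta^{1/6}.
\]
\end{lemma}

The proof occupies the rest of this section. Let $L$ be the largest power of $b$ with $L\le\eta^{-1/3}$, so that $1\le L\le H^{1/4}$. Put
\[
  K=H/L,\qquad Q=M/K,\qquad P=bH .
\]
These are powers of $b$. Since $bH^2\le M\le H^4$, we have
\begin{equation}\label{eq:parameters}
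  QH=ML,\qquad P\mid Q,\qquad Q\le H^4,\qquad 1/K\le H^{-3/4}\le\eta .
\end{equation}

\subsection{Removing the upper and lower digits}
We use \eqref{eq:factor} for $mn$, and split $S_{II}$ into $b$ sums according to the class of $w=\floor{mn/(ML)}$ modulo $b$. It suffices to bound the sum $\Sigma$ belonging to one class $i$, where $0\le i<b$. Define $G$, of period $P$, by
\[
  G(v+iH)=\e(\beta R_k(v))\qquad(0\le v<H),
\]
and by $G=0$ on the other classes modulo $P$. Then
\[
  \Sigma=\sum_{\substack{m<M\\ \gcd(m,b)=1}}\ \sum_{0\le n<N}y_mz_n\,
  A(mn\bmod Q)\,G\Bigl(\floor{\frac{mn}Q}\Bigr)B\Bigl(\floor{\frac{mn}{ML}}\Bigr),
\]
where $z_0=0$. Since $|\widehat G(h)|=b^{-1}|\F_k(\beta,h/P)|$, summing over each class of $h$ modulo $b$ gives
\begin{equation}\label{eq:G}
  \sum_{h\bmod P}|\widehat G(h)|^4\le b^{-3}V_k(\beta)\le\eta .
\end{equation}

Write $m=a+sQ$. In what follows, $a$ runs over the integers in $[0,Q)$ coprime to $b$, and $s$ over those in $[0,K)$. With $u_a(n)=\floor{an/Q}$ we have
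\[
  mn\equiv an\bmod Q,\qquad\floor{mn/Q}=u_a(n)+sn .
\]
Thus the factor $A$ does not depend on $s$.

Next cut $[0,N)$ into $N/L$ intervals $I$ of length $L$. For fixed $m$ and $n\in I$, the integer $\floor{mn/(ML)}$ takes one value or two consecutive values. At most one of them is congruent to $i$ modulo $b$. So on the terms where $G$ does not vanish, the factor $B$ depends only on $m$ and $I$.

There are at most $MN/L$ triples $(a,s,I)$, so by the Cauchy--Schwarz inequality
\[
  |\Sigma|^2\le\frac{MN}L\sum_{a}\sum_I\sum_s
  \Bigl|\sum_{n\in I}z_nA(an\bmod Q)\,G(u_a(n)+sn)\Bigr|^2 .
\]
Expanding the square and summing over $s$ first, we obtain
\begin{equation}\label{eq:CS}
  \frac{|\Sigma|^2}{(MN)^2}\le\frac1L+\frac2L\sum_{1\le r<L}C_r,
\end{equation}
where
\[
  C_r=\frac1{QN}\sum_a\sum_{0\le n<N}
  \Bigl|\frac1K\sum_sG\bigl(u_a(n+r)+s(n+r)\bigr)\overline{G(u_a(n)+sn)}\Bigr| .
\]

\subsection{Toward complete sums}
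Fix $1\le r<L$ and put $v(m)=\floor{mr/Q}$. We have $u_a(n+r)=u_a(n)+\floor{ar/Q}+\gamma$, where $\gamma\in\{0,1\}$ does not depend on $s$. The two arguments of $G$ in $C_r$ therefore differ by $v(a+sQ)+\gamma$. Apply the Cauchy--Schwarz inequality and include both values of $\gamma$. In the notation of Lemma~\ref{lem:derivative}, this gives
\[
  C_r^2\le\sum_{\gamma=0}^1\frac1{QN}\sum_a\sum_{0\le n<N}
  \Bigl|\frac1K\sum_s\Delta_{v(a+sQ)+\gamma}\bigl(u_a(n)+sn\bigr)\Bigr|^2 .
\]

The inner sum depends on $n$ only through the pair $(u_a(n),n)$ modulo $P$. Write $n=n_0+Qn_1$ with $0\le n_0<Q$. Since $P\mid Q$,
\[
  (u_a(n),n)\equiv(u_a(n_0)+an_1,\ n_0)\bmod P .
\]
As $a$ is invertible modulo $P$, this pair has period $QP$ and takes each value exactly $Q/P$ times in a period. Now $QP=bML\le bNL$. So for $0\le n<N$ each value is taken at most $(N+QP)/P^2\ll LN/P^2$ times, and
\begin{equation}\label{eq:complete}
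  C_r^2\ll L\sum_{\gamma=0}^1\frac1Q\sum_a\frac1{P^2}\sum_{u,w\bmod P}
  \Bigl|\frac1K\sum_s\Delta_{v(a+sQ)+\gamma}(u+sw)\Bigr|^2 .
\end{equation}

\subsection{Completion of the bound}
By \eqref{eq:complete} and Lemma~\ref{lem:lines},
\[
  C_r^2\ll\frac LK+L\sum_{\gamma=0}^1\ \sum_{h\bmod P}\frac{\gcd(h,P)}P\cdot
  \frac1M\sum_{0\le m<M}|\widehat\Delta_{v(m)+\gamma}(h)|^2 .
\]
For $0\le m<M$ we have $0\le v(m)<Kr<P$, and $v(m)$ takes each value at most $Q/r+1\le2Q/r$ times. Hence, by Lemma~\ref{lem:derivative} and \eqref{eq:G},
\[
  \frac1M\sum_{0\le m<M}|\widehat\Delta_{v(m)+\gamma}(h)|^2\le\frac{2Q}{Mr}\,P\eta=\frac{2bL\eta}r .
\]
We also have $\sum_{h\bmod P}\gcd(h,P)\le P\tau(P)$, and $1/K\le\eta$ by \eqref{eq:parameters}. It follows that $C_r^2\ll\tau(P)L^2\eta/r$. Inserting this in \eqref{eq:CS} gives
\[
  \frac{|\Sigma|^2}{(MN)^2}\ll\frac1L+\bigl(\tau(P)L\eta\bigr)^{1/2}\ll\tau(P)^{1/2}\eta^{1/3}.
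\]
Since $MN\ll x$ and $\tau(P)\ll\lambda^{\omega(b)}$, Lemma~\ref{lem:II} is proved.\qed

\section{Type I sums}

As in \cite{FM,MR10}, we detect divisibility by additive characters and use the spacing of the resulting fractions.

\begin{lemma}\label{lem:I}
Assume \eqref{eq:eta}. For $t\in[x/b,x]$,
\[
  S_I:=\sum_{m\le H^2}\Bigl|\sum_nf_t(mn)\Bigr|\ll\lambda^{3/2}x\eta^{1/4}.
\]
\end{lemma}

\begin{proof}
Put $T(\vartheta)=\sum_nf_t(n)\e(\vartheta n)$, so that $\sum_nf_t(mn)=m^{-1}\sum_{a\bmod m}T(a/m)$. Collecting equal fractions, we get
\[
  S_I\ll\lambda\sum_{a/q}\frac{|T(a/q)|}q,
\]
where $a/q$ runs over the reduced fractions in $[0,1)$ with $q\le H^2$. Now use \eqref{eq:factor} with $Q=H^4$, which writes $T(\vartheta)$ as a product of three sums. The sum over $v$ is at most $H\eta^{1/4}$ in modulus by \eqref{eq:sup}, and the sum over $w$ has at most $x/(QH)$ non-zero terms. Thus
\[
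  |T(\vartheta)|\le x\eta^{1/4}\Bigl|\frac1Q\sum_{0\le u<Q}A(u)\e(\vartheta u)\Bigr| .
\]
Lemma~\ref{lem:LS} then gives $\sum_{a/q}|T(a/q)|^2\le2x^2\eta^{1/2}$. As $\sum_{a/q}q^{-2}\ll\lambda$, the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{Conclusion on exponential sums}

\subsection{An individual bound}

\begin{proposition}\label{prop:individual}
If $\lambda$ is large enough in terms of $b$ and \eqref{eq:eta} holds, then
\[
  S(\alpha)\ll\lambda^{2+\omega(b)}x\eta^{1/6}.
\]
\end{proposition}

\begin{proof}
Lemmas \ref{lem:vaughan}, \ref{lem:II} and \ref{lem:I} give $\sum_n\Lambda(n)f_t(n)\ll\lambda^{3+\omega(b)}x\eta^{1/6}$ for all $t\in[x/b,x]$. The primes $p\ge x/b$ are coprime to $b$. Higher prime powers contribute $O(\sqrt x)$, and $\sqrt x\le x\eta^{1/6}$. Partial summation removes the weight $\log p$ and gains a factor $\lambda$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:expo}}
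The condition $\xi<\xi_b$ means that $b^\xi\rho_b^{1/36}<1$. Fix $\sigma\in(\rho_b,1)$ with $b^\xi\sigma^{1/36}<1$. With $c_0$ as in Lemma~\ref{lem:small}, put
\[
  \delta=\sqrt{c_0/84},\qquad\ell=\lfloor\delta\sqrt\lambda\rfloor .
\]
We divide the fractions $\alpha=h/d\in\A_D$ into three classes.

\smallskip
\emph{Small denominators: $d\le2b^\ell$.}
Since $d\ge2$ is coprime to $hb(b^2-1)$, Lemma~\ref{lem:small} applies to every $\alpha b^j$. We have $c_0\floor{k/(\ell+1)}\sim14\delta\sqrt\lambda$. So \eqref{eq:blocks}, with blocks of length $\ell+1$, shows that \eqref{eq:eta} holds with $\eta=b^{-12\delta\sqrt\lambda}$ for large $\lambda$. By Proposition~\ref{prop:individual}, this class contributes
\[
  \ll b^\ell\lambda^{2+\omega(b)}x\,b^{-2\delta\sqrt\lambda}
  \le\lambda^{2+\omega(b)}x\,b^{-\delta\sqrt\lambda}.
\]

\smallskip
\emph{Generic fractions: $d>2b^\ell$, and $V_\ell(\alpha b^j)\le\sigma^\ell$ for all $0\le j<\lambda$.}
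By \eqref{eq:blocks}, condition \eqref{eq:eta} holds with $\eta=\sigma^{k-\ell}$; note that $\eta\ge(2/3)^k\ge H^{-3/4}$. By Proposition~\ref{prop:individual}, this class contributes
\[
  \ll D\lambda^{2+\omega(b)}x\,\sigma^{(k-\ell)/6}
  =x\,\bigl(b^\xi\sigma^{1/36}\bigr)^\lambda\exp\bigl(O(\sqrt\lambda)\bigr).
\]

\smallskip
\emph{Exceptional fractions: the set $\mathcal E$ of all the others.}
Fix a denominator $d>2b^\ell$. Multiplication by $b^j$ permutes the residues modulo $d$. So for each $j$, Lemma~\ref{lem:mean} shows that at most $3d(\rho_b/\sigma)^\ell$ residues $h$ satisfy $V_\ell(b^jh/d)>\sigma^\ell$. Summing over $j<\lambda$ and $d\le D$, we get
\[
  \sum_{h/d\in\mathcal E}\frac1{d^2}\ll\lambda^2(\rho_b/\sigma)^\ell .
\]
Since $D\le\sqrt x$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:meansquare} give
\[
  \sum_{h/d\in\mathcal E}\frac{S(h/d)}d\ll\lambda^2x\,(\rho_b/\sigma)^{\ell/2}.
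\]

\smallskip
Each of the three contributions is at most $xb^{-c\sqrt\lambda}$ if $c=c(b,\xi)>0$ is small and $\lambda$ is large in terms of $b$ and $\xi$.\qed

\section{Study of \texorpdfstring{$\xi_b$}{the exponent}}\label{sec:xi}

Since $\rho_b\le3/4$, we have $\Omega_b\le72\log b/\log(4/3)\le251\log b$. The row $\Omega_b$ of Table~\ref{table} is a direct evaluation of \eqref{eq:constants}.

The rest of this section serves only to check that our theorems contain those of \cite{DRS} in every base. That paper obtains an exponent $\xi_0(b)$ and takes $\Omega_b^*=1+\lceil1/\xi_0(b)\rceil$. We claim that
\begin{equation}\label{eq:compare}
  2/\xi_b<1/\xi_0(b),
\end{equation}
which gives $\Omega_b<\Omega_b^*$. For $b\le10$ the claim follows from Table~\ref{table}, since $2/\xi_b<\Omega_b+1\le\Omega_b^*-2<1/\xi_0(b)$.

Let $b\ge11$. The definitions in \cite[Sections 6, 11 and 13]{DRS} give $1/\xi_0(b)>6\kappa_b$. Here $\kappa_b$ is the least positive integer $\kappa$ with $b\,(\max T_{b,1})(\max T_{b,\kappa})<1$, and $T_{b,\kappa}$ is a periodic function with mean value
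\[
  J_\kappa=\int_{-1/2}^{1/2}K_b\Bigl(\frac y{b+1}\Bigr)^\kappa dy,
  \qquad K_b(y)=\frac{\sin\pi by}{b\sin\pi y}.
\]
For $|y|\le1/2$ we have $1-\pi^2y^2/6\le K_b(y/(b+1))\le1$. So $J_\kappa$ decreases with $\kappa$, and $J_1\ge1-\pi^2/72>0.86$. For $\kappa\ge3$, Bernoulli's inequality on $|y|\le3/(4\sqrt\kappa)$ gives $J_\kappa\ge\frac32(1-\pi^2/32)\kappa^{-1/2}>\kappa^{-1/2}$. It follows that $bJ_1J_\kappa>0.86\sqrt{3/2}>1$ for all $\kappa\le2b^2/3$. Hence $\kappa_b>2b^2/3$ and $1/\xi_0(b)>4b^2$. On the other hand $\log(1/\rho_b)>0.4$, so $2/\xi_b<180\log b<4b^2$. This proves \eqref{eq:compare}.

\section{Completion of the proofs of the main results}

\subsection{Proof of Theorem~\ref{thm:BV}}
By orthogonality, for all $a$ and all $t\in[x/b,x]$,
\[
  \abs{\pimirror_\lambda(t,a,d)-\frac{\pi_\lambda(t)}d}\le\frac1d\sum_{1\le h<d}S(h/d).
\]
Sum this over the $d\le D=x^\xi$ coprime to $b(b^2-1)$, and reduce the fractions. Each $h'/d'\in\A_D$ receives a weight at most $\sum_{j\le D}1/(jd')\ll\lambda/d'$. Theorem~\ref{thm:expo} now gives the result, with a smaller value of $c$.\qed

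\subsection{Proof of Theorem~\ref{thm:main}}
By \eqref{eq:constants} we can choose $\xi=\xi(b)$ with $2/(\Omega_b+1)<\xi<\xi_b$. Apply Lemma~\ref{lem:sieve} to the set \eqref{eq:R} with
\[
  z=x^{1/(\Omega_b+1)},\qquad s=(\Omega_b+1)\xi>2,
\]
so that $z^s=x^\xi$. The prime number theorem gives $|\mathcal R|=\pi_\lambda(2x/b)\gg x/\lambda$. Theorem~\ref{thm:BV}, with $t=2x/b$ and $a=0$, gives $E\ll xb^{-c\sqrt\lambda}$. So for large $\lambda$ there are $\gg x/\lambda^2$ elements $n\in\mathcal R$ coprime to $\Pi(z)$.

Such an $n$ is also coprime to $b(b^2-1)$, so all its prime factors are at least $z$. Then $z^{\Omega(n)}\le n<x=z^{\Omega_b+1}$, that is, $\Omega(n)\le\Omega_b$. The bound for $\Omega_b$ was given in Section~\ref{sec:xi}.\qed

\begin{remark}
Take instead $\mathcal R=\{R_\lambda(p):x/b\le p<x\}$. For large $\lambda$ its elements are at least $x/b>z$, so those that are prime survive the sieve. The upper bound in Lemma~\ref{lem:sieve} then shows that $O(b^\lambda/\lambda^2)$ primes with $\lambda$ digits have a prime reverse. This recovers \cite[Theorem 1.2]{DRS}.
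\end{remark}

\end{document}
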